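\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{The speed of a biased random walk can rise and fall many times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the speed of the biased random walk on $\Z^d$, $d\ge 2$, among independent conductances with two positive values can have arbitrarily many local maxima as a function of the bias. This disproves the shape conjectured by Berger, Gantert and Nagel.
\end{abstract}

\maketitle

\section{Introduction}
Barma and Dhar \cite{bd} predicted that a particle in a disordered medium may slow down when it is pushed harder, because a strong field holds it in dead ends. For the biased random walk on a supercritical percolation cluster this was confirmed by Berger, Gantert and Peres \cite{bgp} and by Sznitman \cite{sz}: the speed is positive for small bias and zero for large bias. Fribergh and Hammond \cite{fh} proved that the transition is sharp. Much less is known about the graph of the speed as a function of the bias, even on Galton--Watson trees (see \cite{na,sc} for recent work).

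If the closed edges are given a small positive conductance, then the speed is positive for every positive bias. This is due to Shen \cite{sh} (see also \cite{fr}). Berger, Gantert and Nagel \cite{bgn} studied the graph of the speed for independent, uniformly elliptic conductances. They showed that the speed increases to $1$ for large bias, and that it is increasing everywhere if the disorder is weak. They also found an example where it is not monotone. In their example $d=2$, and the conductances equal $1$ with probability close to one and a small number $\kappa$ otherwise. For this example they conjectured the simplest graph compatible with their results \cite[Figure 3]{bgn}, namely a rise, a fall and a final rise. We prove that this conjecture is false. In every dimension $d\geq 2$, as soon as the edges of conductance $1$ are supercritical, the number of local maxima tends to infinity as $\kappa\to0$.

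Let us define the model. Fix $d\ge2$ and $p\in(p_c,1)$, where $p_c$ is the threshold of bond percolation on $\Z^d$, and let $0<\kappa<1$. Independently of the others, each edge $e$ is {\sf open} with probability $p$, in which case $\omega(e)=1$, and is {\sf closed} otherwise, in which case $\omega(e)=\kappa$. The {\sf level} of $x\in\Z^d$ is its first coordinate $x_1$. Given a {\sf bias} $\lambda>0$, the {\sf conductance} of the edge $\{x,y\}$ is
$$\mu(x,y):=\omega(x,y)\,e^{\lambda(x_1+y_1)},\qquad\text{and}\qquad \pi(x):=\sum_{y\sim x}\mu(x,y).$$
The walk $(X_t)$ starts at the origin and jumps from $x$ to a neighbour $y$ with probability $\mu(x,y)/\pi(x)$. We write $\PP$ for the joint law of $\omega$ and the walk. The {\sf speed}
$$v(\lambda):=\lim_{t\to\infty}\frac{X_t\cdot e_1}{t}$$
exists almost surely and is a positive constant \cite{sh}. It is a differentiable function of $\lambda>0$ \cite[Theorem 3]{bgn}. We put
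$$L:=\log(1/\kappa).$$
All constants depend only on $d$ and $p$. Those called $c$ and $C$ are positive and may change from line to line.

\begin{introtheorem}\label{A}
Let $d\ge2$ and $p\in(p_c,1)$. There are $c,\delta>0$ such that, for all sufficiently small $\kappa$, the speed $v$ has at least
$$c\,\frac{\sqrt L}{\log L}$$
local maxima. More precisely, there are that many compact intervals with disjoint interiors such that the maximum of $v$ on each of them is at least $1+\delta$ times the value of $v$ at either endpoint.
\end{introtheorem}

The reason is a competition between two time scales, which we first describe informally. The walk needs a time of order $e^{2h\lambda}$ to back out of a dead end of depth $h$. It needs a time of order $1/(\kappa e^\lambda)$ to push through a closed edge at the far end. As $\lambda$ grows the second time decreases and the walk speeds up. But each time $\lambda$ passes $L/(2h+1)$, the dead ends of depth $h$ start to hold the walk for as long as the deeper ones, and they are more frequent. This happens within a short interval of biases, on which the speed falls. The discreteness of the depth is known to produce oscillations in time for walks with zero speed \cite{ss,bfgh}. Here it produces oscillations of the speed itself.

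To make this precise we need some notation from percolation. Let $H_m$ be the subgraph of $\Z^d$ induced by $\{x_1\ge m\}$, and let $\Gamma_m(x)$ be the open cluster of $x$ in $H_m$. The {\sf top} of a cluster is the supremum of the levels of its points. The frequency of dead ends of depth $h$ is measured by
$$q_h:=\PP(\text{the top of }\Gamma_0(0)\text{ equals }h),\qquad h\ge0 .$$
These numbers depend on neither $\kappa$ nor $\lambda$. Our second theorem gives the size of the speed. It also shows that the graph consists of nearly exponential pieces separated by short gaps.

\begin{introtheorem}\label{B}
Let $d\ge2$ and $p\in(p_c,1)$. There are $a\in(0,1/2]$ and $\beta,C>0$ with the following property. Let $\kappa$ be sufficiently small, let $j$ be an integer with $4\le j\le a\sqrt L$, and put $h=\lfloor j/2\rfloor-1$. Then
\begin{equation}\label{size}
C^{-1}q_h\le\frac{\kappa e^\lambda}{v(\lambda)}\le L^Cq_h\qquad\text{for all}\quad \frac{L}{j+1}\le\lambda\le\frac Lj .
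\end{equation}
Moreover, there is a number $\Phi_j=\Phi_j(\kappa)\in[C^{-1}q_h,L^Cq_h]$ such that
\begin{equation}\label{ramp}
\left|\frac{\Phi_j\,v(\lambda)}{\kappa e^\lambda}-1\right|\le\frac CL\qquad\text{for all}\quad
\lambda\in I_j:=\left[\frac{L+\beta\log L}{j+1},\ \frac{L-\beta\log L}{j}\right].
\end{equation}
\end{introtheorem}

When the bias is proportional to $L$ this gives a power law.

\begin{introcorollary}\label{C}
For each $t\in(0,1/4]$ we have $v(tL)=\kappa^{1-t+o(1)}$ as $\kappa\to0$.
\end{introcorollary}

We have no upper bound on the number of local maxima, and we do not know whether its true order is $\sqrt L$. Our argument does not cover $p\le p_c$. The maxima that we find tend to infinity as $\kappa\to0$, so they do not contradict the conjectured unimodality of the speed on the percolation cluster.

\medskip
The proofs rest on an approximate formula,
$$\frac{\kappa e^\lambda}{v(\lambda)}\approx\EE^+[W_M],$$
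in which $W_M$ is a bounded function of $\omega$ and of the edge by which the walk on $H_0$ first enters a level of order $\sqrt L$ (Proposition~\ref{formula}). The law of this edge can be read from a random spanning tree. When the conductances are far apart, the tree depends essentially only on their order, and this order changes only when $L/\lambda$ crosses an integer.

Section~\ref{tools} contains the facts about clusters and networks that we use. In Section~\ref{speed} we prove the formula above, and in Section~\ref{traps} we estimate its right-hand side. The two theorems and the corollary are proved in Section~\ref{graph}.

\section{Clusters and networks}\label{tools}
We begin with percolation. The {\sf lateral distance} between $x$ and $y$ is $\|x-y\|$, where $\|x\|:=\max_{i\ge2}|x_i|$. An edge is {\sf lateral} if its endpoints have the same level.

We use the theorem of Grimmett and Marstrand \cite{gm}, in the form given in \cite[Theorem 7.2]{gr}. If $F\subset\Z^d$ is infinite and connected with percolation threshold less than $1$, and $p>p_c$, then for some integer $k$ the set $2kF+[-k,k]^d$ almost surely contains an infinite open cluster. Take $F=\{0\le x_2\le x_1\}\times\{0\}^{d-2}$. The translate of $2kF+[-k,k]^d$ by $(3k,k,\dots,k)$ lies in the connected set
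$$\mathcal C:=\{x: 0\le x_i\le x_1\text{ for }2\le i\le d\}.$$
Hence the origin is joined to all positive levels by open paths in $\mathcal C$ with some probability $\theta>0$.

Given $z$, an {\sf outward cone} at $z$ is a set $z+\mathcal C'$, where $\mathcal C'$ is obtained from $\mathcal C$ by reflecting those coordinates $i\ge2$ for which $z_i<0$. Its points $y$ satisfy $\|z\|\le\|y\|\le\|z\|+y_1-z_1$.

\begin{lemma}\label{alternative}
Let $m\le x_1\le n$, and let $w\ge n-m+2$ and $r\ge1$ be integers. With probability at least $1-(1-\theta)^{r-1}$, either $x$ is joined to level $n+1$ by an open path in $H_m\cap\{y:\|y-x\|<rw\}$, or
$$\Gamma_m(x)\subset\{y:y_1\le n,\ \|y-x\|<rw\}.$$
In particular, almost surely every cluster $\Gamma_m(x)$ with finite top is finite.
\end{lemma}

\begin{proof}
We may assume that $\|x\|=0$. If both alternatives fail, then an open path in the slab $\{m\le y_1\le n\}$ leads from $x$ to $\{\|y\|=rw\}$. For $1\le i<r$, consider the points $z$ with $\|z\|=iw$ that are reached from $x$ by an open path in this slab whose other vertices lie in $\{\|y\|<iw\}$. Let $z_i$ be the first such point in a fixed ordering. Its existence and its position are determined by the edges with an endpoint in $\{\|y\|<iw\}$.

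The outward cone at $z_i$, cut at level $n+1$, lies in $\{iw\le\|y\|<(i+1)w\}$. So, with conditional probability at least $\theta$, it contains an open path from $z_i$ to level $n+1$. If any of these $r-1$ trials succeeds, the first alternative holds. The last assertion follows by letting $r\to\infty$.
\end{proof}

The next lemma is standard. For $d\ge3$ the argument is that of Chayes, Chayes and Newman \cite{ccn}. Related estimates on the depth of traps are central in \cite{fh}.

\begin{lemma}\label{q}
We have $\sum_hq_h\le1-\theta$ and $q_0>0$. For all $h\ge0$,
$$q_{h+1}\ge c\,q_h\qquad\text{and}\qquad q_h\le Ce^{-ch}.$$
\end{lemma}

\begin{proof}
The first two assertions are clear. Suppose that the cluster of the origin in the slab $\{0\le x_1\le h\}$ reaches level $h$, and let $z$ be its first point on that level in a fixed ordering. With probability at least $q_h$, this happens and all edges from this cluster to level $h+1$, except possibly $\{z,z+e_1\}$, are closed. If in addition this edge is open and the other edges at $z+e_1$ are closed, then the top of $\Gamma_0(0)$ is $h+1$. Hence $q_{h+1}\ge p(1-p)^{2d-1}q_h$.

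For the upper bound, recall that a cluster with top $h$ is almost surely finite. Let $d\ge3$. By the Grimmett--Marstrand theorem there is $r$ such that the origin has an infinite cluster in $\{0\le x_1<r\}$ with some probability $\theta'>0$. For $m=0,r,2r,\dots$, reveal the edges not in $H_m$. If they join the origin to level $m$ within $H_0$, choose a point so reached. With conditional probability $\theta'$ it has an infinite cluster in $\{m\le x_1<m+r\}$. Thus $q_h\le(1-\theta')^{\lfloor h/r\rfloor}$.

Let $d=2$. A finite cluster $\Gamma_0(0)$ with top $h$ is enclosed by a dual path that crosses only closed edges and has its endpoints on the line $x_1=-1/2$, on either side of the origin. This path has some diameter $r\ge h$, and it starts within distance $r+1$ of the origin. Since $1-p<1/2$, the diameter of a dual cluster has an exponential tail \cite[Theorems 5.4 and 11.11]{gr}. Summing over $r$ gives the bound.
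\end{proof}

Next we record two facts about networks; see \cite[Chapters 2 and 4]{lp} for background.

\begin{lemma}\label{green}
In a connected, locally finite network with conductances $\mu$, let $\gamma$ be a path from $x$ to a set $A$, and put $R(\gamma):=\sum_{e\in\gamma}1/\mu(e)$. For the walk started at $x$ and stopped on hitting $A$, the expected number of visits to $y\notin A$ is at most $\pi(y)R(\gamma)$. The expected number of crossings of an edge $e$ is at most $2\mu(e)R(\gamma)$.
\end{lemma}

\begin{proof}
Let $G$ be the Green function of the walk killed on $A$. Reversibility and the Markov property give
$$\frac{G(x,y)}{\pi(y)}=\frac{G(y,x)}{\pi(x)}\le\frac{G(x,x)}{\pi(x)}.$$
The last term is the effective resistance from $x$ to $A\cup\{\infty\}$, which is at most $R(\gamma)$. The expected number of steps from $y$ to $z$ is $G(x,y)\mu(y,z)/\pi(y)$.
\end{proof}

The {\sf weighted spanning tree} of a finite connected network is the random spanning tree whose probability is proportional to its weight, the product of its conductances.

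\begin{lemma}\label{tree}
Consider a finite connected network with at most $D$ edges, in which any two unequal conductances differ by a factor of at least $Q$. Then the law of the weighted spanning tree is within total variation distance $D^2/Q$ of the uniform law on the spanning trees of maximal weight. The set of these trees depends only on the order of the conductances, including ties.
\end{lemma}

\begin{proof}
By the classical exchange criterion, a spanning tree has maximal weight if and only if its weight cannot be increased by replacing a single edge. This proves the second assertion. For each tree that is not maximal, fix one such replacement. It multiplies the weight by at least $Q$, and each tree is obtained in this way from at most $D^2$ trees. So the trees that are not maximal have total probability at most $D^2/Q$. The maximal ones are equally likely.
\end{proof}

\section{A formula for the speed}\label{speed}
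In this section we express the speed in terms of the edge by which the walk enters a new level. From now on $L$ is large and
\begin{equation}\label{range}
\sqrt L\le\lambda\le L/4.
\end{equation}
We put $K:=e^\lambda$ and $s:=L/\lambda$, so that $\kappa=K^{-s}\le K^{-4}$. We also put
$$M:=\lceil\sqrt L\rceil,\quad w:=M+2,\quad N:=w^3,\quad B:=\{x:0\le x_1\le M+1,\ \|x\|\le2N\}.$$
A quantity is {\sf negligible} if its absolute value is at most $Ce^{-c\sqrt L}$, uniformly in the range \eqref{range}. For instance $1/K$ is negligible, and so is $L^C$ times a negligible quantity. Lemma~\ref{green} therefore gives the following rule, for every $\omega$.

\begin{itemize}
\item[$(*)$] Suppose that $x$ is joined to $A$ by a path of at most $L^C$ edges, each of conductance at least $b$. Let $S$ be a set of at most $L^C$ edges, each of conductance at most $b/K$. Then the probability that the walk from $x$, stopped on hitting $A$, crosses an edge of $S$ is negligible.
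\end{itemize}
We always apply $(*)$ with $\omega$ fixed, at a stopping time of the walk.

We call $\omega$ {\sf regular} if, whenever $\|x\|\le N$ and $0\le m\le x_1\le n\le M$, one of the following holds:
\begin{enumerate}
\item[(a)] $x$ is joined to level $n+1$ by an open path in $B\cap H_m$;
\item[(b)] $\Gamma_m(x)\subset B\cap\{y_1\le n\}$.
\end{enumerate}
By Lemma~\ref{alternative} with $r=w^2$, the probability that $\omega$ is not regular is negligible.

The {\sf half-space walk} is the walk on the network $H_0$, started at the origin. We write $\PP^+$ for its joint law with $\omega$. For both walks, $T_n$ denotes the hitting time of level $n\ge0$, and $Y_n:=X_{T_n}$. These times are almost surely finite.

\begin{lemma}\label{confined}
The $\PP^+$-probability that $\|X_t\|\ge N$ for some $t\le T_{M+1}$ is negligible.
\end{lemma}

\begin{proof}
Let $\sigma_i$ be the first time at which $\|X_t\|=iw$. If $1\le i<w^2$ and $\sigma_i<T_{M+1}$, we make a trial at $z=X_{\sigma_i}$. It succeeds if the edge $\{z,z+e_1\}$ is open, the next step crosses it, and $z+e_1$ is joined to level $M+1$ by an open path in its outward cone.

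The edges that are required to be open lie in $\{iw\le\|y\|<(i+1)w\}$. They are independent of the walk up to $\sigma_i$ and of the earlier trials. If $\{z,z+e_1\}$ is open, it has the largest conductance at $z$. Hence each trial succeeds with conditional probability at least $p\theta/(2d)$. So the probability that all $w^2-1$ trials are made and fewer than $w$ succeed is negligible.

After a success at level $m$, the walk is joined to level $M+1$ by a path in $B$ with conductances at least $K^{2m+2}$. The edges of $B$ between levels $m$ and $m+1$ have conductance at most $K^{2m+1}$. By $(*)$, outside an event of negligible probability, the walk does not return to level $m$ before $\sigma_{w^2}\wedge T_{M+1}$. The successes then occur at strictly increasing levels in $\{0,\dots,M\}$, so there are fewer than $w$ of them. Since all trials are made when $\sigma_{w^2}\le T_{M+1}$, the lemma follows.
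\end{proof}

Let $\deg(x)$ be the number of open lateral edges at $x$. The walk first enters level $n+1$ from the point $Z_n:=Y_{n+1}-e_1$. Define
$$W_n:=\begin{cases}\deg(Z_n)&\text{if the edge }\{Z_n,Y_{n+1}\}\text{ is closed,}\\ 0&\text{if it is open.}\end{cases}$$
Thus $0\le W_n\le2d$. Let $A_m$ be the event that $\Gamma_m(Y_m)$ has infinite top. On $A_m$ the walk is very unlikely to return soon to level $m-1$, and this allows us to forget its past. The restarting procedure below is modelled on the regeneration structure of Sznitman and Zerner \cite{szz}.

\begin{lemma}\label{forget}
The following hold uniformly in $n\ge M$.
\begin{enumerate}
\item Under $\PP$ and under $\PP^+$, the probability that none of $A_{n-M},\dots,A_n$ occurs is negligible.
\item The $\PP$-probability that $\|X_t-Y_n\|>2N$ for some $t\in[T_n,T_{n+1}]$ is negligible.
\item The difference $\EE[W_n]-\EE^+[W_M]$ is negligible.
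\end{enumerate}
\end{lemma}

\begin{proof}
The argument applies to both walks. Let $\mathcal F_m$ be generated by the walk up to $T_m$ and by the edges not in $H_m$. The edges of $H_m$ are independent of $\mathcal F_m$.

Put $m_0=n-M$. If $m_i$ is finite, let $m_{i+1}$ be one plus the top of $\Gamma_{m_i}(Y_{m_i})$. Then $\{m_i=m\}\in\mathcal F_m$. So, given the earlier increments, $m_{i+1}-m_i$ equals $h+1$ with probability $q_h$ and is otherwise infinite. By Lemma~\ref{q} there is $\eta>0$ such that $\rho:=\sum_hq_he^{\eta(h+1)}<1$. If none of $A_{n-M},\dots,A_n$ occurs, then $M<m_i-m_0<\infty$ for some $i$. This has probability at most $e^{-\eta M}\sum_i\rho^i$, which proves (1).

Given $\omega$, we can couple the walk after time $T_m$ with a walk $X^{(m)}$ on the network $H_m$, started at $Y_m$, so that they agree until the former steps to level $m-1$. After translation by $-Y_m$, the environment in $H_m$ and the walk $X^{(m)}$ have law $\PP^+$.

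Call $m$ {\sf faulty} if $A_m$ occurs and, between $T_m$ and $T_{m+M+1}$, the walk visits level $m-1$ or reaches lateral distance $N$ from $Y_m$. We claim that this has negligible probability. If the lateral distance $N$ is reached first, then $X^{(m)}$ reaches it as well, and Lemma~\ref{confined} applies. In the other case the walk crosses one of the edges between levels $m$ and $m-1$ within lateral distance $N$ of $Y_m$. These have conductance at most $K^{2m-1}$. We may assume that the translated environment is regular. On $A_m$ alternative (b) is impossible, so a path in $Y_m+B$ with conductances at least $K^{2m}$ joins $Y_m$ to level $m+M+1$. The claim now follows from $(*)$. Together with (1), it gives (2).

To prove (3), decompose according to the last of the events $A_{n-M},\dots,A_n$ that occurs. By (1), up to a negligible error,
$$\EE[W_n]=\sum_{k=0}^M\EE\big[W_n;\ A_{n-k}\cap A_{n-k+1}^c\cap\dots\cap A_n^c\big].$$
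The random variable in the $k$-th term vanishes off $A_{n-k}$. It is a function of $Y_{n-k},\dots,Y_{n+1}$ and of the edges of $H_{n-k}$. Unless $n-k$ is faulty, it does not change when we compute it for $X^{(n-k)}$. Hence, up to a negligible error,
$$\EE[W_n]=\sum_{k=0}^M\EE^+\big[W_k;\ A_0\cap A_1^c\cap\dots\cap A_k^c\big].$$
The same computation for the half-space walk, with $n=M$, shows that $\EE^+[W_M]$ differs from this sum by a negligible amount.
\end{proof}

To discard rare events we need a bound on $T_{n+1}-T_n$ that holds in every environment. As in \cite{sz}, it comes from a Dirichlet eigenvalue.

\begin{lemma}\label{moment}
For all $n\ge0$ we have $\EE[(T_{n+1}-T_n)^2]\le\big(CL/(\kappa K)\big)^2$.
\end{lemma}

\begin{proof}
Fix $\omega$, and let $P$ be the transition operator of the walk killed at level $n+1$. It is self-adjoint on $\ell^2(\pi)$. Let $f$ have finite support in $\{x_1\le n\}$. Put
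$$u(x)=K^{x_1}|f(x)|,\qquad g(x)=K^{x_1}|f(x)-f(x+e_1)|,\qquad\omega_x=\omega(x,x+e_1).$$
Then $u(x)\le g(x)+u(x+e_1)/K$, and so $\sum u^2\le4\sum g^2$. The Dirichlet form satisfies
$$\mathcal E(f):=\langle f,(1-P)f\rangle_\pi\ge K\sum_x\omega_xg(x)^2\ge\kappa K\sum_x g(x)^2 .$$
Since $\pi(x)\le K^{2x_1}(K\omega_x+2d)$ and $\kappa K\le1$, we get
$$\sum_x\pi(x)f(x)^2\le2K\sum_x\omega_xg(x)^2+(2d+1)\sum_xu(x)^2\le\frac{C}{\kappa K}\,\mathcal E(f).$$
As $P$ has nonnegative entries, its norm is at most $1-c\kappa K$.

Start the walk at a point $y$ of level $n$. Let $\Lambda$ be the set of points of level at most $n$ within $t$ steps of $y$. Then $\pi(\Lambda)/\pi(y)\le2d(2t+1)^d/\kappa$. By the Cauchy--Schwarz inequality, the probability that level $n+1$ is not hit in $t$ steps is
$$P^t\mathbf 1_\Lambda(y)\le\big(2d(2t+1)^de^L\big)^{1/2}e^{-c\kappa Kt}.$$
Multiply by $2t+1$ and sum over $t\ge C'L/(\kappa K)$. Since $1/(\kappa K)\le e^L$, the result is at most $1$ if $C'$ is large. For smaller $t$ we bound the probability by $1$.
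\end{proof}

We can now prove the formula announced in the introduction.

\begin{prop}\label{formula}
The difference $\kappa K/v(\lambda)-\EE^+[W_M]$ is negligible.
\end{prop}

\begin{proof}
We have $T_n/n\to1/v(\lambda)$ almost surely, and also in mean by Lemma~\ref{moment}. By Lemma~\ref{forget}(3), it suffices to show that $\kappa K\,\EE[T_{n+1}-T_n]-\EE[W_n]$ is negligible, uniformly in $n\ge M$. Given $\omega$ and $Y_n$, let $G(x)$ be the expected number of visits to $x$ during $[T_n,T_{n+1})$. We split the time into three parts.

First let $x$ have level $n$. Then $Z_n=x$ with conditional probability $G(x)\mu(x,x+e_1)/\pi(x)$. So the expected time spent on level $n$ is $\EE[\pi(Z_n)/\mu(Z_n,Y_{n+1})]$. With $\omega_x$ as above,
$$\frac{\kappa K\,\pi(x)}{\mu(x,x+e_1)}=\frac{\kappa}{\omega_x}\Big(K\omega_x+\deg(x)+O(\kappa)+O(1/K)\Big).$$
At $x=Z_n$ this equals $W_n+O(1/K)$, whether $\omega_x=\kappa$ or $\omega_x=1$.

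Next let $x$ have level less than $n$. Lemma~\ref{green}, applied to the single edge $\{Y_n,Y_n+e_1\}$, gives
$$G(x)\le\frac{\pi(x)}{\kappa K^{2n+1}}\le\frac{2d}{\kappa}\,K^{-2(n-x_1)}.$$
The sum of $\kappa KG(x)$ over such $x$ with $\|x-Y_n\|\le2N$ is at most $CN^{d-1}/K$, which is negligible.

The remaining points are visited only on the event in Lemma~\ref{forget}(2). By Lemma~\ref{moment} and the Cauchy--Schwarz inequality, they contribute to $\kappa K\,\EE[T_{n+1}-T_n]$ at most $CL$ times the square root of a negligible quantity.
\end{proof}

\section{Deep traps}\label{traps}
We now compare $\EE^+[W_M]$ with the frequency of dead ends. In this section we consider only the half-space walk. We fix an integer $j$ with $4\le j\le\sqrt L/2$, assume that $j\le s\le j+1$, and put $h=\lfloor j/2\rfloor-1$. Then \eqref{range} holds, $1\le h\le M-2$, and
\begin{equation}\label{hs}
2h+2\le s\le2h+4.
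\end{equation}
Let $\mathcal T$ be the event that, for some $x\in B$, the top of $\Gamma_{x_1}(x)$ equals $x_1+h$. This event depends only on $\omega$, and
\begin{equation}\label{union}
\PP(\mathcal T)\le|B|\,q_h.
\end{equation}

\begin{lemma}\label{upper}
The quantity $\EE^+[W_M;\mathcal T^c]$ is negligible.
\end{lemma}

\begin{proof}
Let $\omega\notin\mathcal T$ be regular. Call $y$ {\sf live} if $\Gamma_0(y)$ has infinite top. Let $y$ be a live point of level $n\le M$ with $\|y\|\le N$, and put $m=\max(0,n-h)$.

We claim that (a) holds for $y$, $m$ and $n$. Otherwise $\Gamma_m(y)$ lies in $B$ and has top $n$. It therefore differs from $\Gamma_0(y)$. This forces $m=n-h>0$, and it forces $\Gamma_m(y)$ to contain a point of level $m$. That point shows that $\omega\in\mathcal T$, a contradiction.

Thus $y$ is joined to level $n+1$ by a path in $B$ with conductances at least $K^{2n-2h}$. By \eqref{hs}, a closed edge with an endpoint of level at most $n$ has conductance at most
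$$K^{2n+1-s}\le K^{2n-2h-1}.$$
By $(*)$, the probability that the walk from $y$ crosses a closed edge of $B$ by the time it hits level $n+1$ is negligible.

We apply this at the times $T_0,\dots,T_M$ and use Lemma~\ref{confined}. On $\mathcal T^c$, outside an event of negligible probability, the following holds for all $n\le M$: if $Y_n$ is live, then only open edges are crossed between $T_n$ and $T_{n+1}$. In that case $Y_{n+1}$ is live and $W_n=0$. By Lemma~\ref{forget}(1) we may also assume that one of $Y_0,\dots,Y_M$ is live. It follows that $W_M=0$.
\end{proof}

For the lower bound we let the walk reach the end of a trap of depth $h$, and then we make the trap two levels deeper.

\begin{lemma}\label{lower}
We have $\EE^+[W_M]\ge c\,q_h-\varepsilon$, where $\varepsilon$ is negligible.
\end{lemma}

\begin{proof}
Put $n=M-2$ and $m=n-h$. With probability $q_h$ the cluster $\Gamma=\Gamma_m(Y_m)$ has top $n$. If in addition $\omega$ is regular and $\|Y_m\|\le N$, then $\Gamma\subset B$. In this case a path in $\Gamma$ with conductances at least $K^{2m}$ joins $Y_m$ to level $n$. An edge that leaves $\Gamma$ from a level below $n$ either goes to level $m-1$ or is closed. By \eqref{hs}, its conductance is at most $K^{2m-1}$ in both cases. So $(*)$ shows that $Y_n\in\Gamma$, except with negligible probability. Using Lemma~\ref{confined}, we conclude that the inclusion
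\begin{equation}\label{blocked}
\Gamma_m(Y_n)\subset B\cap\{x_1\le n\}
\end{equation}
has probability at least $q_h$ minus a negligible quantity.

Put $y=Y_n+e_1$, $z=Y_n+2e_1$ and $z'=z+e_2$. Let $U$ be the event that \eqref{blocked} holds once the edge $\{Y_n,y\}$ is declared closed. It contains the event \eqref{blocked}. Let $V$ be the event that $\{Y_n,y\}$, $\{y,z\}$ and $\{z,z'\}$ are open and that all other edges at $y$, $z$ and $z'$ are closed. The event $V$ involves only $\{Y_n,y\}$ and edges of $H_{n+1}$, and $U$ involves none of these. Hence $U$ and $V$ are independent given $\mathcal F_n$, and $\PP^+(U\cap V)\ge c\,\PP^+(U)$.

On $U\cap V$ the cluster $\Gamma'=\Gamma_m(Y_n)$ has at most $|B|+3$ points. Its top is $M$, and its only points on that level are $z$ and $z'$. The path $Y_n,y,z,z+e_1$ reaches level $M+1$. Since $s\ge4$, its conductances are at least $b:=K^{2M+1-s}$.

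Consider an edge leaving $\Gamma'$, other than $\{z,z+e_1\}$ and $\{z',z'+e_1\}$. If it is closed, its conductance is at most $K^{2M-s}=b/K$. If it is open, it goes to level $m-1$, and by \eqref{hs} its conductance is
$$K^{2m-1}=K^{2M-2h-5}\le b/K.$$
We apply $(*)$ at time $T_n$. Except with negligible probability, the walk enters level $M+1$ from $z$ or from $z'$, and then $W_M=1$.
\end{proof}

\section{The graph of the speed}\label{graph}
The bounds of the previous section differ by a power of $L$, which is too much to detect a fall by a constant factor. Spanning trees allow us to compare two biases with much greater precision.

\begin{proof}[Proof of Theorem~\ref{B}]
We keep the notation of Section~\ref{traps}. All the negligible errors in this proof are bounded by $C_0e^{-c_0\sqrt L}$, with constants that do not depend on $j$, $a$ or $\beta$. By Lemma~\ref{q} we have $q_h\ge e^{-C_1j}$ for some $C_1$. We choose $a=\min\{1/2,\,c_0/(2C_1)\}$. For $j\le a\sqrt L$ and large $L$, these errors are then at most $q_h/L$. Proposition~\ref{formula} and Lemmas~\ref{upper} and~\ref{lower} give
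\begin{equation}\label{two}
\frac{\kappa K}{v(\lambda)}=\EE^+[W_M;\mathcal T]+O(q_h/L)\qquad\text{and}\qquad\frac{\kappa K}{v(\lambda)}\ge c\,q_h.
\end{equation}
Together with \eqref{union}, this proves \eqref{size}.

Now consider the finite network induced by $B$, with level $M+1$ identified to a single vertex $\partial$ and the loops removed. Let $D\le d|B|$ be its number of edges. Let $f_\lambda(\omega)$ be the expectation of $W_M$, given $\omega$, for the walk on this network started at the origin. Until it hits $\partial$, this walk can be coupled to agree with the half-space walk as long as $\|X_t\|<2N$. So Lemma~\ref{confined} gives
\begin{equation}\label{box}
\EE^+[W_M;\mathcal T]=\EE[f_\lambda;\mathcal T]+O(q_h/L).
\end{equation}

Given $\omega$, the variable $W_M$ is a function of the edge by which the walk enters $\partial$, and this function does not depend on $\lambda$. The edge in question is the last edge of the loop erasure of the walk. By the theorem of Pemantle and Wilson \cite{pe,wi} (see \cite[Section 4.1]{lp}), the loop erasure has the law of the path from the origin to $\partial$ in the weighted spanning tree.

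Every conductance has the form $K^i$ or $K^{i-s}$ with $i\in\Z$. For fixed $\omega$, their order is thus the same for all $s\in(j,j+1)$. If $\lambda\in I_j$, two unequal conductances differ by a factor of at least
$$\min\{K^{s-j},K^{j+1-s}\}=\min\{e^{L-j\lambda},e^{(j+1)\lambda-L}\}\ge L^\beta .$$
By Lemma~\ref{tree} there is a function $\varphi_j(\omega)\in[0,2d]$, independent of $\lambda$, such that
$$|f_\lambda(\omega)-\varphi_j(\omega)|\le2dD^2L^{-\beta}\qquad\text{for all }\lambda\in I_j .$$
Choose $\beta$ so that $D^2|B|\le L^{\beta-1}$ for large $L$, and put $\Phi_j:=\EE[\varphi_j;\mathcal T]$. From \eqref{union}, \eqref{two} and \eqref{box} we obtain
$$\frac{\kappa K}{v(\lambda)}=\Phi_j+O(q_h/L)\qquad\text{for all }\lambda\in I_j .$$
The interval $I_j$ is not empty. Indeed, since $j\le\sqrt L/2$, its length is
\begin{equation}\label{length}
\frac{L-(2j+1)\beta\log L}{j(j+1)}\ge1 .
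\end{equation}
Hence \eqref{two} and \eqref{union} give $c\,q_h\le\Phi_j\le2d|B|\,q_h$, and \eqref{ramp} follows.
\end{proof}

It remains to show that the numbers $\Phi_j$ jump often enough.

\begin{proof}[Proof of Theorem~\ref{A}]
Put $J=\lfloor a\sqrt L\rfloor$ and $r_j=\log(\Phi_{j-1}/\Phi_j)$ for $5\le j\le J$. By Theorem~\ref{B} and Lemma~\ref{q}, there are constants $0<c_2\le C_2$ such that, for large $L$,
$$\Phi_j\ge e^{-C_2j},\qquad\Phi_J\le e^{-c_2J},\qquad r_j\le C_2\log L .$$
Let $J_0=\lceil c_2J/(4C_2)\rceil$. For large $L$,
$$\sum_{J_0<j\le J}r_j=\log\frac{\Phi_{J_0}}{\Phi_J}\ge\frac{c_2J}{2}.$$
The terms smaller than $c_2/4$ contribute at most $c_2J/4$ to this sum. Therefore at least $c_2J/(4C_2\log L)$ indices $j\in(J_0,J]$ satisfy $r_j\ge c_2/4$.

Write $I_j=[\lambda_j^-,\lambda_j^+]$, so that $\lambda_j^-<\lambda_j^+<\lambda_{j-1}^-$, and let $j$ be one of these indices. By \eqref{ramp} and \eqref{length},
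$$\frac{v(\lambda_j^+)}{v(\lambda_j^-)}\ge e\,\big(1+O(1/L)\big)\ge2 .$$
The gap $\lambda_{j-1}^--\lambda_j^+$ equals $2\beta(\log L)/j$. It tends to zero uniformly in $j>J_0$, because $J_0$ has order $\sqrt L$. So \eqref{ramp} also gives
$$\frac{v(\lambda_j^+)}{v(\lambda_{j-1}^-)}=\exp\Big(r_j-\frac{2\beta\log L}{j}\Big)\big(1+O(1/L)\big)\ge e^{c_2/8}.$$
The intervals $[\lambda_j^-,\lambda_{j-1}^-]$ have disjoint interiors, and they have the required property with $1+\delta=\min\{2,e^{c_2/8}\}$. Since $v$ is continuous, it has a local maximum in the interior of each of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Apply \eqref{size} with $\lambda=tL$ and $j=\lfloor1/t\rfloor$. Then $q_h$ is a positive number independent of $\kappa$, while $\kappa e^\lambda=\kappa^{1-t}$ and $L^C=\kappa^{o(1)}$.
\end{proof}

\end{document}
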